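\documentclass[a4paper]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{tikz}
\usepackage{xcolor}
\usepackage[colorlinks,linkcolor=red!66!black,citecolor=blue!66!black]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\preR}{\Lambda_{\RR}}
\newcommand{\preI}{\Lambda_{\II}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A maximum principle for permuton ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rock and Thomas that permuton ideals in the continuous preprojective category of type $A$ satisfy an analogue of $\tau$-rigidity.
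The proof applies a single relation at a point where the image of a morphism is thickest.
It needs only the definitions and the extreme value theorem.
We also prove the converse: a rigid family of decorous submodules, one in each representable projective, comes from a unique permuton.
In passing, we reprove the classification of decorous submodules.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and goal}
The basic support $\tau$-tilting modules over a preprojective algebra of type $A_n$ are two-sided ideals, and Mizuno showed that they correspond bijectively to permutations of $n+1$ letters \cite{Miz}.
Their indecomposable summands are submodules of indecomposable projectives.
Such a submodule can be drawn as the part of a rectangle lying below a lattice path.
See, for example, \cite[Section 6.1]{IRRT} and \cite{AM}.

Rock and Thomas \cite{RT} carried this picture over to a category $\preI$ whose objects are the points of $\II=(0,1)$.
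Lattice paths become $1$-Lipschitz functions, and the submodules they cut out are called \emph{decorous}.
Permutations become \emph{permutons}, that is, measures on the unit square with uniform marginals.
A permuton $\mu$ selects a decorous submodule $D_\mu^a$ of each representable projective $P_a$, and the sum of these is the \emph{permuton ideal} of $\mu$.
The quotient $U_\mu^a=P_a/D_\mu^a$ stands in for the Auslander--Reiten translate of $D_\mu^a$.
Their paper culminates in the corresponding form of $\tau$-rigidity, $\Hom(D_\mu^a,U_\mu^b)=0$ \cite[Theorem 10.1]{RT}.
Our goal is a simpler proof of this theorem.

The only earlier proof we know is the original one.
It builds a zigzag of diagonal segments between two boundary curves, follows the elements outside the kernel along the zigzag, and estimates the segments to show that the zigzag reaches an end of the interval.
We replace this construction by a maximum principle.
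The image of a morphism has a continuous thickness, which vanishes at both ends of $\II$.
One relation, applied at an outermost point of greatest thickness, gives a contradiction.
There is no iteration, and no structure theory of submodules is required.

Several ingredients come from earlier work.
The reduction to a monotone difference of boundary functions is due to Rock and Thomas, as is the use of the narrowing of a projective at the ends of $\II$ \cite[Proposition 10.2]{RT}.
They also observed that the images of nearby generators constrain each other \cite[Lemmas 5.5 and 5.7]{RT}.
Writing paths as powers of one variable follows the tiled order description of Jensen, King, and Su \cite[Section 3]{JKS}.
Our proofs do not invoke any result of these papers.

\subsection{Organization and Contributions}
In Section~\ref{sec:category} we recall $\preI$ and compute its morphisms.

In Section~\ref{sec:decorous} we write down the decorous modules, together with the two formulas that the main proof uses.
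We also give a short proof of their classification \cite[Corollary 4.7]{RT}.

\begin{thm}[Proposition~\ref{prop:decorous}]
Pairs consisting of a point $a\in\II$ and a decorous submodule of $P_a$ correspond bijectively to $1$-Lipschitz functions $\partial:[0,1]\to\RR$ with $\partial(1)-\partial(0)\neq\pm1$, taken up to an additive constant.
\end{thm}

In Section~\ref{sec:rigid} we prove the main theorem, including its more general form \cite[Proposition 10.2]{RT} (Proposition~\ref{prop:vanishing}).

\begin{thm}[Theorem~\ref{thm:rigid}]
For every permuton $\mu$ and all $a,b\in\II$, the only morphism $D_\mu^a\to U_\mu^b$ is zero.
\end{thm}

In Section~\ref{sec:converse} we add a converse, which does not appear in \cite{RT}.
Together with the main theorem, it gives a continuous counterpart of Mizuno's bijection.

\begin{thm}[Theorem~\ref{thm:converse}]
Let $D^a\subseteq P_a$, for $a\in\II$, be decorous submodules with $\Hom(D^a,P_b/D^b)=0$ for all $a,b\in\II$.
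Then there is a unique permuton $\mu$ such that $D^a=D_\mu^a$ for all $a$.
\end{thm}

The study of bricks in \cite[Section 6]{RT} is independent of the rigidity theorem, and we do not treat it.

\section{Recollections on the preprojective category of type $A$}\label{sec:category}
In this section we recall the definition of $\preI$ from \cite[Section 3]{RT} and write its paths as monomials.
Throughout, $\Bbbk$ is any field and $\II=(0,1)$.

The $\Bbbk$-linear category $\preR$ has the real numbers as objects.
It is generated by steps to the right $\alpha_{yx}:x\to y$ and steps to the left $\alpha^*_{xy}:y\to x$, for $x<y$, each of \emph{length} $y-x$.
The relations are
\[
\alpha_{zy}\alpha_{yx}=\alpha_{zx},\qquad
\alpha^*_{xy}\alpha^*_{yz}=\alpha^*_{xz},\qquad
\alpha^*_{x+p-q,x+p}\alpha^{}_{x+p,x}=\alpha^{}_{x+p-q,x-q}\alpha^*_{x-q,x},
\]
for $x<y<z$ and $p,q>0$.
A \emph{path} is a composition of steps, possibly empty, and its length is the sum of their lengths.

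\begin{definition}
The category $\preI$ is the quotient of $\preR$ by the ideal generated by the identities of the objects outside $\II$.
A \emph{module} is a $\Bbbk$-linear functor from $\preI$ to vector spaces.
For $a\in\II$, we write $P_a=\Hom_{\preI}(a,-)$.
\end{definition}

Exchanging $\alpha$ and $\alpha^*$ identifies $\preI$ with its opposite, so it does not matter whether we use left or right modules.

Let $R$ be the commutative $\Bbbk$-algebra with basis $\{t^\ell\mid \ell\in\RR_{\geq0}\}$ and product $t^\ell t^m=t^{\ell+m}$.
Set\footnote{This is the lower boundary of $P_x$ used for permuton ideals in \cite[Section 7]{RT}. In the notation of \cite[Section 3.2]{RT} it equals $|x-y|+2\boldsymbol{\ell}_{xy}$; the formula displayed there omits the factor $2$.}
\[
L_x(y)=\min\{x+y,\ 2-x-y\}.
\]

\begin{lemma}\label{lem:monomials}
For $x,y\in\II$, sending a path of length $\ell$ to $t^\ell$ gives
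\[
\Hom_{\preI}(x,y)\cong t^{|x-y|}R\,/\,t^{L_x(y)}R,
\]
and composition becomes multiplication.
\end{lemma}
\begin{proof}
The relations merge steps in the same direction and exchange steps in opposite directions.
So two paths from $x$ to $y$ are equal in $\preR$ exactly when they travel the same total distance $p$ to the right and the same total distance $q$ to the left.
Since $p-q=y-x$, there is exactly one path of each length $\ell\geq|x-y|$.
It factors through $z$ if and only if $\ell\geq|x-z|+|z-y|$.
The minimum of this bound over $z\notin\II$ is $L_x(y)$.
\end{proof}

\section{Decorous submodules and their quotients}\label{sec:decorous}
In this section we describe the modules that appear in the main theorem.

For $a\in\II$, let $\BB_a$ be the set of functions $f:[0,1]\to\RR$ with $f(0)=a$ and $f(1)=1-a$ that are $1$-Lipschitz, meaning $|f(x)-f(y)|\leq|x-y|$ for all $x,y$.
Comparing $f(x)$ with $f(0)$ and $f(1)$ shows that $|x-a|\leq f(x)\leq L_a(x)$.

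\begin{definition}\label{def:D and U}
For $f\in\BB_a$, define $D_f\subseteq P_a$ and $U_f=P_a/D_f$ by
\[
D_f(x)=t^{f(x)}R\,/\,t^{L_a(x)}R,
\qquad
U_f(x)=t^{|x-a|}R\,/\,t^{f(x)}R.
\]
\end{definition}

The inequality $f(x)+|x-y|\geq f(y)$ says that $D_f$ is a submodule.
It is generated by the elements $e_x=t^{f(x)}\in D_f(x)$, for $x\in\II$, some of which may be zero.
For $x,y\in\II$, they satisfy the following relation in $D_f(y)$:
\begin{equation}\label{eq:relation}
t^d e_x=t^r e_y,
\qquad\text{where } d=|x-y| \text{ and } r=d+f(x)-f(y)\in[0,2d].
\end{equation}
Here $t^d$ is the shortest path from $x$ to $y$, and $t^r$ is a loop at $y$.

Now let $g\in\BB_b$.
The space $U_g(x)$ has basis $\{t^\ell\mid |x-b|\leq \ell<g(x)\}$.
Define the \emph{order} $\ord u$ of $u\in U_g(x)$ to be the least exponent occurring in $u$, or $g(x)$ if $u=0$.
A path $t^m:x\to y$ adds $m$ to each exponent and discards the terms whose exponent is then at least $g(y)$.
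Therefore
\begin{equation}\label{eq:order}
\ord(t^m u)=\min\{\ord u+m,\ g(y)\}.
\end{equation}
This holds for $u=0$ too, because $g(x)+m\geq g(x)+|x-y|\geq g(y)$.

Following \cite[Definition 4.3]{RT}, call a submodule $M\subseteq P_a$ \emph{decorous} if each nonzero $M(x)$ has a shortest element among the nonzero paths it contains.
The next proposition confirms that these are the modules of Definition~\ref{def:D and U}.
The proofs in Section~\ref{sec:rigid} do not depend on it.

\begin{proposition}\label{prop:decorous}
The map $f\mapsto D_f$ is a bijection from $\BB_a$ to the set of decorous submodules of $P_a$.
Moreover, each $1$-Lipschitz $\partial:[0,1]\to\RR$ with $\partial(1)-\partial(0)\neq\pm1$ differs by a constant from exactly one element of $\bigcup_{a\in\II}\BB_a$.
\end{proposition}
\begin{proof}
By construction, $D_f$ is decorous and determines $f$.
Conversely, let $M$ be decorous.
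For $x\in\II$, let $f(x)$ be the length of the shortest nonzero path in $M(x)$, or $L_a(x)$ if $M(x)=0$.
A nonzero $u\in M(x)$ with least exponent $\ell$ has the form $(\lambda+n)t^\ell$, where $\lambda\in\Bbbk^\times$ and $n$ is a linear combination of loops of positive length.
By Lemma~\ref{lem:monomials}, $n$ is nilpotent in $\End_{\preI}(x)$, so $\lambda+n$ is invertible.
Thus $t^\ell\in M(x)$ and $\ell\geq f(x)$.
It follows that $M(x)=t^{f(x)}R/t^{L_a(x)}R$.
Now $t^{|x-y|}M(x)\subseteq M(y)$ gives $f(y)\leq f(x)+|x-y|$, so $f$ is $1$-Lipschitz.
As $|x-a|\leq f(x)\leq L_a(x)$, it extends to an element of $\BB_a$, and $M=D_f$.

For the last statement, exactly one translate $f$ of $\partial$ has $f(0)+f(1)=1$.
Its value $f(0)=\frac12(1+\partial(0)-\partial(1))$ lies in $\II$ if and only if $\partial(1)-\partial(0)\neq\pm1$.
\end{proof}

\section{Permuton ideals are rigid}\label{sec:rigid}
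In this section we prove the main theorem.

A \emph{permuton} is a Borel probability measure $\mu$ on $[0,1]^2$ whose two marginals are Lebesgue measure.
For $a\in\II$, set
\[
f_{\mu,a}(x)=x+a-2\mu([0,x]\times[0,a]).
\]
This function has values $a$ at $0$ and $1-a$ at $1$.
It is $1$-Lipschitz because $0\leq\mu((x,y]\times[0,a])\leq y-x$ for $x<y$.
So $f_{\mu,a}\in\BB_a$.
As in \cite[Sections 7 and 10]{RT}, put $D_\mu^a=D_{f_{\mu,a}}$ and $U_\mu^a=U_{f_{\mu,a}}$.

\begin{theorem}[{\cite[Theorem 10.1]{RT}}]\label{thm:rigid}
For every permuton $\mu$ and all $a,b\in\II$, the space $\Hom(D_\mu^a,U_\mu^b)$ is zero.
\end{theorem}

Like Rock and Thomas, we deduce the theorem from a statement about two functions.
Figure~\ref{fig:thickness} illustrates our proof of that statement.

\begin{proposition}[{\cite[Proposition 10.2]{RT}}]\label{prop:vanishing}
If $f\in\BB_a$, $g\in\BB_b$, and $g-f$ is weakly monotone, then $\Hom(D_f,U_g)=0$.
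\end{proposition}
\begin{proof}
Let $\phi:D_f\to U_g$ be a morphism and set $v(x)=\ord\phi(e_x)$.
Apply $\phi$ to \eqref{eq:relation} and take orders using \eqref{eq:order}.
For all $x,y\in\II$, we get
\begin{equation}\label{eq:key}
\min\{v(x)+d,\ g(y)\}=\min\{v(y)+r,\ g(y)\}.
\end{equation}
The right side is at least $v(y)$, so $v(y)\leq v(x)+|x-y|$ and $v$ is continuous.
The \emph{thickness} $\theta=g-v$ satisfies $0\leq\theta(x)\leq g(x)-|x-b|$.
Hence it extends continuously to $[0,1]$, with $\theta(0)=\theta(1)=0$.

Suppose $\phi\neq0$.
Then some $\phi(e_x)$ is nonzero, so the maximum of $\theta$ is positive.
If $g-f$ is weakly decreasing, let $y$ be the leftmost point where the maximum is attained, and take $x\in\II$ to the left of $y$ with $2|x-y|<\theta(y)$.
If $g-f$ is weakly increasing, make the same choices with right in place of left.

Now $v(y)+r\leq v(y)+2d<g(y)$.
So \eqref{eq:key} becomes $v(x)+d=v(y)+r$, that is, $v(x)-v(y)=f(x)-f(y)$.
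Therefore
\[
\theta(x)-\theta(y)=(g-f)(x)-(g-f)(y)\geq0.
\]
Thus the maximum is also attained at $x$, contrary to the choice of $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
For $a\leq b$, the function
\[
f_{\mu,b}(x)-f_{\mu,a}(x)=b-a-2\mu([0,x]\times(a,b])
\]
is weakly decreasing in $x$.
Exchanging $a$ and $b$ shows that $f_{\mu,b}-f_{\mu,a}$ is weakly increasing for $a\geq b$.
Proposition~\ref{prop:vanishing} covers both cases.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[xscale=4.5,yscale=-4.5]
\fill[blue, fill opacity=.25] (.2,.4)--(.3,.35)--(.6,.35)--(.8,.55)--(.6,.65)--(.45,.65)--cycle;
\draw[gray,dashed] (0,.4)--(.4,0)--(1,.6)--(.6,1)--cycle;
\draw[thick] (0,.4)--(.2,.4)--(.45,.65)--(.6,.65)--(.8,.55)--(1,.6);
\draw[blue,thick] (.2,.4)--(.3,.35)--(.6,.35)--(.8,.55);
\draw[<->] (.45,.35)--(.45,.65);
\draw[dotted] (.45,.65)--(.45,1);
\draw[dotted] (.38,.35)--(.38,1);
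\node[anchor=north] at (.45,1) {\scriptsize $y$};
\node[anchor=north] at (.38,1) {\scriptsize $x$};
\node[anchor=west] at (.45,.5) {\scriptsize $\theta(y)$};
\node[blue,anchor=south] at (.45,.35) {\scriptsize $v$};
\node[anchor=north] at (.66,.63) {\scriptsize $g$};
\end{tikzpicture}
\caption{The dashed rectangle is $P_b$, with lengths increasing downwards. The part above $g$ is $U_g$, and the image of a morphism $D_f\to U_g$ is shaded. Near $y$ the curve $v$ is a translate of $f$, so the rise of $\theta$ from $x$ to $y$ is a rise of $g-f$.}\label{fig:thickness}
\end{center}
\end{figure}

\section{Rigid families come from permutons}\label{sec:converse}
In this section we show that the conclusion of Theorem~\ref{thm:rigid} characterizes permuton ideals.

\begin{theorem}\label{thm:converse}
Let $D^a\subseteq P_a$, for $a\in\II$, be decorous submodules with $\Hom(D^a,P_b/D^b)=0$ for all $a,b\in\II$.
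Then there is a unique permuton $\mu$ such that $D^a=D_\mu^a$ for all $a$.
\end{theorem}

We first need a converse to Proposition~\ref{prop:vanishing}.
The morphism in its proof is modeled on the elementary morphisms of \cite[Lemma 5.8]{RT}.
For a related discrete criterion, in terms of weak separation, see \cite[Proposition 5.6]{JKS}.

\begin{lemma}\label{lem:monotone}
Let $f\in\BB_a$ and $g\in\BB_b$.
If $\Hom(D_f,U_g)$ and $\Hom(D_g,U_f)$ are both zero, then $g-f$ is weakly monotone.
\end{lemma}
\begin{proof}
Suppose $h=g-f$ is not weakly monotone.
After exchanging $f$ and $g$ if necessary, there are $x_1<x_2<x_3$ with $h(x_2)>s:=\max\{h(x_1),h(x_3)\}$.
Let $J$ be the component of $\{x\mid h(x)>s\}$ containing $x_2$.
It is an open interval, and $h=s$ at both of its endpoints.
If an endpoint $c$ of $J$ lies weakly between $x,y\in[0,1]$, then
\begin{equation}\label{eq:crossing}
|f(x)+s-g(y)|\leq|f(x)-f(c)|+|g(c)-g(y)|\leq|x-y|.
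\end{equation}
For $z\in J$, apply this to the pairs $(z,0)$, $(z,1)$, $(0,z)$, and $(1,z)$.
We obtain $f(z)+s\geq|z-b|$ and $L_a(z)+s\geq g(z)$.
So $t^\ell\mapsto t^{\ell+s}$ is a well-defined linear map $\phi_z:D_f(z)\to U_g(z)$.
It is nonzero because $f(z)+s<g(z)$.
For $z\notin J$, set $\phi_z=0$.

These maps commute with a path $t^m:x\to y$ when both or neither of $x,y$ lie in $J$.
When exactly one does, one of the two compositions is zero by definition.
The other sends $t^\ell$ to $t^{\ell+m+s}$, which is zero because $\ell+m+s\geq f(x)+|x-y|+s\geq g(y)$ by \eqref{eq:crossing}.
Thus $\phi$ is a nonzero morphism $D_f\to U_g$, a contradiction.
\end{proof}

We also use a standard fact about distribution functions \cite[Chapter 3]{DS}.
A \emph{copula} is a function $C:[0,1]^2\to\RR$ such that $C(x,0)=C(0,x)=0$ and $C(x,1)=C(1,x)=x$ for all $x$, and such that $C(x,b)-C(x,a)$ is weakly increasing in $x$ whenever $a<b$.
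Every copula has the form $C(x,a)=\mu([0,x]\times[0,a])$ for a unique permuton $\mu$.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By Proposition~\ref{prop:decorous}, $D^a=D_{f_a}$ for a unique $f_a\in\BB_a$.
For $a<b$ in $\II$, the function $f_b-f_a$ is weakly monotone by Lemma~\ref{lem:monotone}.
It goes from $b-a$ at $0$ to $a-b$ at $1$, so it is weakly decreasing.
Set $f_0(x)=x$ and $f_1(x)=1-x$.
By the Lipschitz condition, $f_b-f_a$ is also weakly decreasing when $a=0$ or $b=1$.
Hence
\[
C(x,a)=\tfrac12\bigl(x+a-f_a(x)\bigr)
\]
is a copula.
A permuton $\mu$ satisfies $f_{\mu,a}=f_a$ for all $a\in\II$ exactly when its distribution function is $C$, and there is precisely one such permuton.
\end{proof}

\begin{thebibliography}{IRRT18}

\bibitem[AM24]{AM}
Toshitaka Aoki and Yuya Mizuno.
\newblock Dimensions of $\tau$-tilting modules over path algebras and preprojective algebras of {D}ynkin type.
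\newblock {\em arXiv:2402.13527}, 2024.

\bibitem[DS16]{DS}
Fabrizio Durante and Carlo Sempi.
\newblock {\em Principles of Copula Theory}.
\newblock CRC Press, 2016.

\bibitem[IRRT18]{IRRT}
Osamu Iyama, Nathan Reading, Idun Reiten, and Hugh Thomas.
\newblock Lattice structure of {W}eyl groups via representation theory of preprojective algebras.
\newblock {\em Compositio Math.}, 154:1269--1305, 2018.

\bibitem[JKS16]{JKS}
Bernt~Tore Jensen, Alastair King, and Xiuping Su.
\newblock A categorification of {G}rassmannian cluster algebras.
\newblock {\em Proc. London Math. Soc.}, 113:185--212, 2016.

\bibitem[Miz14]{Miz}
Yuya Mizuno.
\newblock Classifying $\tau$-tilting modules over preprojective algebras of {D}ynkin type.
\newblock {\em Math. Z.}, 277:665--690, 2014.

\bibitem[RT25]{RT}
Job~Daisie Rock and Hugh Thomas.
\newblock Preprojective categories of type {$A$}.
\newblock {\em arXiv:2512.09618}, 2025.

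\end{thebibliography}
\end{document}
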